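\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\snr}{{\rm snr}}
\newcommand{\mmse}{{\rm mmse}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

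\title{$\alpha$-I-MMSE Relationships of All Orders and a Sharp\\
Single-Crossing Property for the Gaussian Noise Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how Sibson's $\alpha$-mutual information depends on the signal-to-noise ratio (SNR) of a Gaussian noise channel. For scalar inputs and positive SNR, Milanian, Dytso, and Cardone expressed its first derivative through the minimum mean-square error (MMSE) of an $\alpha$-tilted distribution.

Under the same finiteness assumption, we find the derivatives of every order, for vector inputs and matrix SNR. The second derivative shows that $\alpha$-mutual information is concave in the SNR for all inputs when $\alpha<1$, and not when $\alpha>1$.

The main consequence is the best dimension-free differential inequality for the tilted MMSE when $1/2\le\alpha<1$. It extends Costa's entropy power inequality and the single-crossing property of the MMSE, with spherical inputs replacing Gaussian inputs as the extremal family. The threshold $1/2$ is exact. The inequality strengthens a recent theorem of Wu and Yu on R\'enyi entropy along the heat flow, and shows that their range of orders and their exponent are optimal in high dimension.

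We also give a necessary and sufficient condition for the $\alpha$-I-MMSE relationship to hold at zero SNR, and we disprove the monotonicity of the tilted MMSE in $\alpha$.
\end{abstract}

\section{Introduction}
In~\cite{GSV}, Guo, Shamai, and Verd\'u proved that the derivative of mutual information with respect to the SNR of a Gaussian channel is half of the MMSE. Many applications of this identity also require control of the next derivative. Such control is provided by the concavity of mutual information, by Costa's entropy power inequality~\cite{Costa}, and by the single-crossing property of the MMSE~\cite{GWSV}.

Sibson's $\alpha$-mutual information~\cite{Sibson,Verdu} is the extension of mutual information that governs error exponents: Gallager's function~\cite{Gallager} is $E_0(\rho)=\rho I_{1/(1+\rho)}$. Milanian, Dytso, and Cardone~\cite[Theorem~4]{MDC} showed that, for a scalar input with finite $\alpha$-mutual information,
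\begin{equation}
\frac{\rmd}{\rmd\,\snr}I_\alpha(\X;\snr)=\frac{\alpha}{2}\,\mmse_\alpha(\X;\snr),\qquad \snr>0,
\label{eq:source}
\end{equation}
where $\mmse_\alpha$ is the MMSE of a tilted input--output pair. In this work, we extend~\eqref{eq:source} to all orders, to all dimensions, and to $\snr=0$. We then use the second-order identity to find the sharp counterparts of the three properties above.

\subsection{Literature Review}
For $\alpha=1$, the gradient and the Hessian of mutual information in vector channels were found in~\cite{PV,PP}; see~\cite{RPD} for the matrix SNR. Higher derivatives were studied in~\cite{GWSV,Ledoux}, and Nguyen~\cite{Nguyen} obtained a formula of all orders by the replica method. The derivative at zero SNR was settled in~\cite{WGV}.

For $\alpha\ne1$, the identity~\eqref{eq:source} is equivalent to a R\'enyi de Bruijn identity~\cite{WY25}. Related first-order formulas for vector Gaussian mixtures appear in the work of Bennett, Carbery, and Tao~\cite{BCT} and of Aishwarya and Li~\cite{AL}. From~\cite{BCT} we borrow the idea of computing with an integer exponent and passing to real exponents through a polynomial identity. Properties of $\alpha$-mutual information for vector inputs are collected in~\cite{BD}.

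The closest second-order results concern the R\'enyi entropy $h_p(\X+\sqrt t\,\Z)$ as a function of $t$. Wu, Yu, and Guo~\cite{WYG} treated dimension one. Wu and Yu~\cite{WY25} showed that Costa's inequality in its usual form fails for all $p\neq1$. Sun~\cite{Sun} proved that Tsallis entropy is concave in every dimension for $1\le p\le3$. Building on this, Wu and Yu~\cite{WY26} proved that, in dimension $n$ and for $1\le p\le2$, both $h_p$ and $\exp(\beta h_p/n)$ with $0<\beta\le2(2-p)$ are concave. Like these works, we use integration by parts and completion of squares. Our additional ingredient is a conditional variance of the input, which makes the resulting bound tight for the spherical inputs of Shannon~\cite{Shannon} and Gallager~\cite{Gallager}.

\subsection{Outline and Main Contributions}
\begin{itemize}
\item Section~\ref{sec:prelim} defines the tilted distributions and provides two regularity lemmas.
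\item Section~\ref{sec:all} extends~\eqref{eq:source}:
\begin{itemize}
\item Theorem~\ref{thm:all} gives every derivative of $I_\alpha$ with respect to the SNR matrix.
\item Theorem~\ref{thm:concave} shows that $\exp(2\alpha I_\alpha/n)$ is concave for $\alpha<1$, with the best constant, and that concavity of $I_\alpha$ fails for $\alpha>1$.
\item Proposition~\ref{prop:CM} determines when the derivatives of $\rme^{-E_0}$ alternate in sign. Proposition~\ref{prop:alpha} answers a question of~\cite{MDC} in the negative.
\end{itemize}
\item Section~\ref{sec:cross} contains the sharp second-order bound:
\begin{itemize}
\item Theorem~\ref{thm:cross} proves the bound for $1/2\le\alpha<1$ and shows that neither the bound nor the threshold $1/2$ can be improved.
\item Corollary~\ref{cor:cross} gives the single-crossing property, and Corollary~\ref{cor:heat} strengthens the Euclidean results of~\cite{WY26}.
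\end{itemize}
\item In Section~\ref{sec:zero}, Theorem~\ref{thm:zero} characterizes the inputs for which~\eqref{eq:source} extends to zero SNR. For scalar inputs and $\alpha>1$, it lowers the moment of order $4\alpha$ assumed in~\cite{MDC} to the optimal order $2\alpha$.
\item Section~\ref{sec:concl} states what remains open.
\end{itemize}

\subsection{Notation}
Sans-serif capitals denote random quantities, and logarithms are natural. We write $|x|$ for the Euclidean norm and $|x|_A^2=x^TAx$ for a symmetric matrix $A$. The derivative with respect to a matrix $S$ in the direction $A$ is $\partial_A$. The vector $\Z\sim\cN(0,I_n)$ has density $\phi$ and is independent of $\X$. The floor function acts on each coordinate, and $\cQ_j=j+[0,1)^n$ for $j\in\mathbb Z^n$. Throughout, $\alpha\in(0,1)\cup(1,\infty)$ and
\[
p=1/\alpha .
\]

\section{Preliminaries}
\label{sec:prelim}
\subsection{Gaussian Noise Channel and Tilted Distributions}
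Let $\X\in\R^n$, let $S$ be positive definite, and let $\Y=\X+S^{-1/2}\Z$. The $\alpha$-mutual information is
\begin{equation}
I_\alpha(\X;S)=\inf_{Q}D_\alpha(P_{\X,\Y}\|P_\X\times Q),
\label{eq:def}
\end{equation}
where $D_\alpha$ is the R\'enyi divergence. Define
\begin{equation}
G(y,S)=\E\big[\rme^{-\frac\alpha2|y-\X|_S^2}\big],\qquad
F(y,S)=(2\pi)^{-n/2}\sqrt{\det S}\;G^p(y,S).
\end{equation}
Sibson's closed form for~\eqref{eq:def}, see~\cite{Verdu}, reads
\begin{equation}
\Psi(S):=\exp\big((1-p)I_\alpha(\X;S)\big)=\int_{\R^n}F(y,S)\,\rmd y.
\label{eq:Psi}
\end{equation}
When $S=\snr\,I_n$, we write $\snr$ in place of $S$.

\begin{definition}[Tilted pair]
Suppose that $\Psi(S)<\infty$. Let $\Y_\alpha$ have density $F(\cdot,S)/\Psi(S)$. Given $\Y_\alpha=y$, let $\X_\alpha$ have distribution
\[
\pi_{y,S}(\rmd x)=\frac{\rme^{-\frac\alpha2|y-x|_S^2}}{G(y,S)}\,P_\X(\rmd x).
\]
Set $\W=\X_\alpha-\E[\X_\alpha|\Y_\alpha]$, $\V=\E[\W\W^T|\Y_\alpha]$, and $\mmse_\alpha(\X;S)=\E[\tr\V]$.
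\end{definition}
For $n=1$, this is the pair introduced in~\cite{MDC}.

\subsection{Regularity}
The first lemma is a vector form of an estimate in the proof of~\cite[Theorem~1]{MDC}.
\begin{lemma}
\label{lem:grid}
Let $p<1$ and $a>0$. For a finite measure $\nu$, put $g(y)=\int\rme^{-a|y-x|^2}\nu(\rmd x)$. There are $c,C>0$, depending only on $n,p,a$, such that
\[
\int_{\cQ_j}g^p\,\rmd y\ge c\,\nu(\cQ_j)^p\quad\text{for all }j,\qquad
\int_{\R^n}g^p\,\rmd y\le C\sum_j\nu(\cQ_j)^p.
\]
\end{lemma}
\begin{IEEEproof}
On $\cQ_j$ we have $g\ge\rme^{-an}\nu(\cQ_j)$. Moreover, $g(y)\le\sum_j\nu(\cQ_j)\rme^{an-a|y-j|^2/2}$ for all $y$, and $t\mapsto t^p$ is subadditive.
\end{IEEEproof}
We record two consequences. First, for $\alpha>1$, finiteness of $\Psi(S)$ does not depend on $S$, since it is equivalent to $\sum_jP_\X(\cQ_j)^p<\infty$. (For $\alpha<1$, finiteness always holds because $G^p\le G$.) Second, rescaling $y$ shows that, for $p<1$ and $\lambda>0$,
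\begin{equation}
\sum_j\nu(\lambda\cQ_j)^p\le C_{n,p,\lambda}\sum_j\nu(\cQ_j)^p.
\label{eq:regrid}
\end{equation}

Let $\cH$ be the algebra of functions of $(y,S)$ generated by the smooth functions of $S$ and by the posterior moments $\int q(x-y)\,\pi_{y,S}(\rmd x)$, where $q$ is a polynomial.
\begin{lemma}
\label{lem:reg}
Suppose that $I_\alpha(\X;S)<\infty$ for some $S$, and let $h\in\cH$. Every partial derivative of $Fh$ lies in $F\cH$. Moreover, for each compact set of positive definite matrices, there are $a,C>0$, independent of $P_\X$, such that on this set
\begin{equation}
|Fh|\le C\bar G^p(y),\qquad \bar G(y)=\E\big[\rme^{-a|y-\X|^2}\big],
\label{eq:dom}
\end{equation}
and $\bar G^p$ is integrable. Consequently, $\int Fh\,\rmd y$ can be differentiated under the integral sign any number of times, and $\int\partial_{y_i}(Fh)\,\rmd y=0$.
\end{lemma}
\begin{IEEEproof}
The functions $\E[q(\X-y)\rme^{-\frac\alpha2|y-\X|_S^2}]$ can be differentiated under the expectation, since the derivatives of the integrand are bounded locally uniformly in $S$. Their derivatives are combinations of functions of the same type, with coefficients polynomial in $S$. This proves the first claim.

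Choose $a$ with $\frac\alpha2S\succeq2aI_n$ on the compact set. Then $G\le\bar G$ and $\int\rme^{a|x-y|^2}\pi_{y,S}(\rmd x)\le\bar G/G$. Consider a product of $m$ posterior moments, and let $\epsilon=\min\{1,p/m\}$. Since $|q(z)|\le C\rme^{\epsilon a|z|^2}$, Jensen's inequality bounds each factor by $C(\bar G/G)^\epsilon$. The product is therefore at most $C(\bar G/G)^p$, which gives~\eqref{eq:dom}. Integrability follows from the independence of finiteness from $S$. Finally, if a smooth function and one of its partial derivatives are integrable, then that derivative has integral zero.
\end{IEEEproof}

\section{$\alpha$-I-MMSE Relationships of All Orders}
\label{sec:all}
\subsection{The General Identity}
The derivatives are expressed through independent copies drawn from the posterior.
\begin{definition}[Replica polynomial]
Let $\pi$ be a distribution on $\R^n$ with finite moments, and let $A_1,\dots,A_k$ be symmetric matrices. For real $\theta$, define
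\begin{equation}
M_\theta(\pi;A_1,\dots,A_k)=\sum_{m=2}^{2k}\binom{\theta}{m}\sum\int\prod_{j=1}^k|x_{a_j}-x_{b_j}|^2_{A_j}\,\rmd\pi^{\otimes m}.
\end{equation}
The inner sum is over all $(a_1,b_1,\dots,a_k,b_k)$ with $a_j<b_j$ and $\bigcup_j\{a_j,b_j\}=\{1,\dots,m\}$.
\end{definition}
Expanding the product below and grouping its terms by the set of indices that occur shows that $M_\theta$ is the unique polynomial in $\theta$ satisfying, for all positive integers $N$,
\begin{equation}
M_N(\pi;A_1,\dots,A_k)=\int\prod_{j=1}^kT_{A_j}\,\rmd\pi^{\otimes N},\qquad
T_A=\sum_{1\le a<b\le N}|x_a-x_b|_A^2.
\label{eq:interp}
\end{equation}

\begin{theorem}
\label{thm:all}
Suppose that $I_\alpha(\X;S)<\infty$ for some $S$. Then $I_\alpha(\X;\cdot)$ is infinitely differentiable on the positive definite cone, and for every $k\ge1$,
\begin{equation}
\partial_{A_1}\cdots\partial_{A_k}\Psi(S)=\Big(-\frac{\alpha^2}{2}\Big)^k\Psi(S)\;\E\big[M_{1/\alpha}(\pi_{\Y_\alpha,S};A_1,\dots,A_k)\big].
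\label{eq:all}
\end{equation}
In particular,
\begin{align}
\partial_AI_\alpha(\X;S)&=\frac\alpha2\,\E[\tr(A\V)],\label{eq:grad}\\
\partial_A^2I_\alpha(\X;S)&=-\frac{\alpha^3}{2}\E\big[\tr(A\V A\V)\big]
-\frac{\alpha(1-\alpha)}{4}\Big(\alpha\,\E\big[\Var(|\W|_A^2\,|\,\Y_\alpha)\big]+\Var\big(\tr(A\V)\big)\Big).
\label{eq:hess}
\end{align}
All these expectations are finite.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:all}.
\end{IEEEproof}
The case $n=k=1$ is~\eqref{eq:source}. Since $I_\alpha=\log\Psi/(1-p)$, the identity~\eqref{eq:all} determines all derivatives of $I_\alpha$. For bounded inputs, it has a simple limit at zero SNR.

\begin{lemma}
\label{lem:bounded}
Let $\X$ be bounded, and let $\snr\to0$. Then $\Psi(\snr)\to1$, and $\E[h(\pi_{\Y_\alpha,\snr})]\to h(P_\X)$ whenever $h(\pi)$ is a polynomial in the moments of $\pi$. In particular, $I_\alpha(\X;\snr)=\frac\alpha2\snr\,\E[|\X-\E[\X]|^2]+o(\snr)$.
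\end{lemma}
\begin{IEEEproof}
Substitute $z=\sqrt{\snr}\,y$ in~\eqref{eq:Psi}. The integrand becomes $(\E[\phi^\alpha(z-\sqrt{\snr}\,\X)])^p$. It tends to $\phi(z)$ and is at most $C\rme^{-|z|^2/4}$ for $\snr\le1$. For fixed $z$, the posterior tends to $P_\X$ in total variation, and its support stays bounded. Dominated convergence gives the two limits, and integration of~\eqref{eq:grad} gives the expansion.
\end{IEEEproof}

\subsection{Concavity in the SNR}
The last term of~\eqref{eq:hess} is absent in the Shannon case, and it changes sign at $\alpha=1$.
\begin{theorem}
\label{thm:concave}
Fix $n\ge1$.
\begin{enumerate}
\item If $\alpha<1$, then for every $\X$ the functions $I_\alpha(\X;S)$ and $\exp(\frac{2\alpha}{n}I_\alpha(\X;S))$ are concave in $S$. The constant $2\alpha$ cannot be increased.
\item If $\alpha>1$, there is a binary input for which $\mmse_\alpha(\X;\snr)$ is strictly increasing, and $I_\alpha(\X;\snr)$ strictly convex, near $\snr=0$.
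\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The Cauchy--Schwarz inequality for the eigenvalues of $\V^{1/2}A\V^{1/2}$ gives $\tr(A\V A\V)\ge(\tr(A\V))^2/n$. For $\alpha<1$, the identities~\eqref{eq:grad} and~\eqref{eq:hess} then yield
\[
\partial_A^2I_\alpha\le-\frac{2\alpha}{n}(\partial_AI_\alpha)^2,
\]
which is the claimed concavity. Let $\X$ be uniform on $\{-1,1\}^n$ and $A=I_n$. By Lemma~\ref{lem:bounded}, the first two derivatives tend to $\alpha n/2$ and $-\alpha^3n/2$ as $\snr\to0$, so equality holds in the limit.

For $\alpha>1$, let $\X$ be a fixed unit vector with probability $\epsilon$ and zero otherwise, and put $v=\epsilon(1-\epsilon)$. By Lemma~\ref{lem:bounded}, the second derivative tends to $\frac{\alpha^2v}{4}\big((\alpha-1)(1-4v)-2\alpha v\big)$, which is positive for small $\epsilon$.
\end{IEEEproof}
Thus, for every input distribution and every $\rho>0$, Gallager's function $E_0(\rho)$ is concave in the SNR matrix.

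\subsection{Limits of Monotonicity}
For $\alpha<1$, the function $\Psi=\rme^{-E_0}$ is decreasing and convex in $\snr$. The next result shows when this sign pattern continues to all orders.
\begin{prop}
\label{prop:CM}
Let $\alpha<1$. The inequality $(-1)^k\Psi^{(k)}(\snr)\ge0$ holds for all $k$, all $\snr>0$, and all inputs if and only if $1/\alpha$ is an integer.
\end{prop}
\begin{IEEEproof}
If $p$ is an integer, then $M_p(\pi;I_n,\dots,I_n)\ge0$ by~\eqref{eq:interp}. Otherwise, let $\X$ be Bernoulli with parameter $q<1/2$. Then
\begin{equation}
M_\theta(P_\X;1,\dots,1)=\sum_{j\ge0}\binom\theta jq^j(1-q)^{\theta-j}\big(j(\theta-j)\big)^k.
\label{eq:bern}
\end{equation}
Indeed, the two sides agree at positive integers. The right side is a polynomial in $\theta$, because the binomial series gives $\sum_j\binom\theta j\binom jiq^j(1-q)^{\theta-j}=\binom\theta iq^i$.

Choose $\lambda\in(0,1)$ so that $\lambda^jj|p-j|$ has a unique maximizer $j_0>p$, and call the maximum $L$. This is possible because all maximizers exceed $p$ for $\lambda$ near $1$, and ties occur for only countably many $\lambda$. Take $q/(1-q)=\lambda^k$. Since $\sum_j|\binom pj|<\infty$, the value of~\eqref{eq:bern} at $\theta=p$ is
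\[
(1-q)^pL^k\Big((-1)^k\binom p{j_0}+o(1)\Big),\qquad k\to\infty.
\]
This is negative for some $k$. Theorem~\ref{thm:all} and Lemma~\ref{lem:bounded} complete the proof.
\end{IEEEproof}

In~\cite[Section~IV-B]{MDC}, the authors ask whether $\mmse_\alpha$ decreases in $\alpha$. It need not do so on any interval.
\begin{prop}
\label{prop:alpha}
For every $\snr>0$ and all orders $\alpha_1<\alpha_2$, there is a scalar input with three mass points such that $\mmse_{\alpha_1}(\X;\snr)<\mmse_{\alpha_2}(\X;\snr)$.
\end{prop}
\begin{IEEEproof}
Give mass $\epsilon/2$ to each of $\pm1$ and mass $1-\epsilon$ to $L$. Let $\Psi_0$ and $m_0>0$ be the values of $\Psi$ and $\mmse_\alpha$ for the equiprobable input on $\{-1,1\}$. Split the integrals defining $\Psi$ and $\Psi\cdot\mmse_\alpha$ at $y=L/2$, and shift the right part by $L$. By~\eqref{eq:dom}, each part is dominated by an integrable function that does not depend on $L\geq2$. Hence
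\[
\lim_{L\to\infty}\mmse_\alpha(\X;\snr)=\frac{\epsilon^{1/\alpha}\Psi_0m_0}{\epsilon^{1/\alpha}\Psi_0+(1-\epsilon)^{1/\alpha}}.
\]
This has order $\epsilon^{1/\alpha}$ as $\epsilon\to0$, and $\epsilon^{1/\alpha_1}=o(\epsilon^{1/\alpha_2})$.
\end{IEEEproof}

\section{A Sharp Single-Crossing Property}
\label{sec:cross}
In this section $\alpha<1$, so no assumption on the input is needed. We work with the normalized MMSE
\begin{equation}
u(\snr)=\frac{\alpha\,\snr}{n}\,\mmse_\alpha(\X;\snr)=\frac{2\,\snr}{n}\,\frac{\rmd}{\rmd\,\snr}I_\alpha(\X;\snr).
\label{eq:u}
\end{equation}
It lies in $[0,1)$ by~\eqref{eq:brown} below, and it is positive unless $\X$ is deterministic.

\subsection{Spherical Inputs}
For $u\in[0,1)$, define
\begin{equation}
\Gamma(u)=\frac u\alpha+\frac{u^2}{1-u},\qquad
\eta(u)=\frac{u^2}{1+(p-1)(1-u)^2}.
\end{equation}
The map $\Gamma$ is an increasing bijection onto $[0,\infty)$. Let $U$ be its inverse, and set
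\begin{equation}
C_\alpha(\gamma)=\frac12\left(u-\log(1-u)+\frac{\log(1-(1-\alpha)u)}{1-\alpha}\right),\qquad u=U(\gamma).
\end{equation}
Writing $\Gamma(u)=u(1-(1-\alpha)u)/(\alpha(1-u))$ and differentiating, we obtain
\begin{equation}
\frac{\Gamma(u)}{\Gamma'(u)}=u-\eta(u),\qquad
\gamma U'(\gamma)=U(\gamma)-\eta(U(\gamma)),\qquad
2\gamma C_\alpha'(\gamma)=U(\gamma).
\label{eq:ode}
\end{equation}
The function $(p-1)C_\alpha$ is the classical Gallager function of the spherical ensemble~\cite[Section~7.4]{Gallager}. We need this fact together with convergence of the derivatives.
\begin{lemma}
\label{lem:shell}
Fix $P>0$. Let $\X_n$ have the distribution $\cN(0,PI_n)$ conditioned on $\big||x|^2-nP\big|\le n^{3/4}$, and let $u_n$ be its normalized MMSE. As $n\to\infty$,
\[
\frac1nI_\alpha(\X_n;\snr)\to C_\alpha(P\,\snr),\qquad u_n(\snr)\to U(P\,\snr).
\]
The second limit is locally uniform in $\snr>0$.
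\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:shell}.
\end{IEEEproof}

\subsection{The Sharp Differential Inequality}
By~\eqref{eq:ode}, spherical inputs satisfy $\snr\,u'=u-\eta(u)$ in the high-dimensional limit. The next theorem shows that, for $\alpha\ge1/2$, no input does better.
\begin{theorem}
\label{thm:cross}
Let $\alpha<1$.
\begin{enumerate}
\item For every $n$ and every $\X\in\R^n$, at each $\snr>0$ with $2(1-\alpha)u^2\le1$,
\begin{equation}
\frac{\rmd}{\rmd\,\snr}\mmse_\alpha(\X;\snr)\le-\frac1n\cdot\frac{\alpha^2\,\mmse_\alpha^2(\X;\snr)}{\alpha+(1-\alpha)(1-u)^2},
\label{eq:sharp}
\end{equation}
or equivalently $\snr\,u'\le u-\eta(u)$. In particular, if $\alpha\ge1/2$, then~\eqref{eq:sharp} holds at every SNR, and $\Gamma(u(\snr))/\snr$ is nonincreasing.
\item If $\tilde\eta$ is continuous on $(0,1)$ and $\snr\,u'\le u-\tilde\eta(u)$ holds for all $n$, all nondeterministic $\X$, and all $\snr$, then $\tilde\eta\le\eta$.
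\item If $\alpha<1/2$, there is an input, in a sufficiently high dimension, for which~\eqref{eq:sharp} fails at some SNR.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cross}.
\end{IEEEproof}
At $\alpha=1$, the inequality~\eqref{eq:sharp} becomes $\mmse'\le-\mmse^2/n$, which is the differential form of Costa's inequality. The interval $1/2\le\alpha<1$ corresponds to $0<\rho\le1$, the range used in the random-coding bound.

\begin{corollary}
\label{cor:cross}
Let $1/2\le\alpha<1$ and $P>0$. For every $\X$, there is $\snr_0\in[0,\infty]$ such that
\[
\snr\mapsto I_\alpha(\X;\snr)-nC_\alpha(P\,\snr)
\]
is nondecreasing on $(0,\snr_0)$ and nonincreasing on $(\snr_0,\infty)$. If $\E[|\X-\E[\X]|^2]\le nP$, then for all $\snr>0$,
\begin{equation}
\mmse_\alpha(\X;\snr)\le\frac{n\,U(P\,\snr)}{\alpha\,\snr}.
\label{eq:mmsebound}
\end{equation}
\end{corollary}
\begin{IEEEproof}
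The derivative of the difference is $\frac{n}{2\,\snr}(u(\snr)-U(P\,\snr))$. It has the sign of the nonincreasing function $\Gamma(u(\snr))/\snr-P$. Under the variance constraint, concavity of $I_\alpha$ and the first part of Theorem~\ref{thm:zero} give $\lim_{\snr\to0}\mmse_\alpha\le nP$. Hence this function is nonpositive everywhere.
\end{IEEEproof}
The bound~\eqref{eq:mmsebound} improves the bound $1/(\alpha\,\snr)$ of~\cite[Corollary~1]{MDC}, and it is asymptotically attained by Lemma~\ref{lem:shell}.

\subsection{R\'enyi Entropy along the Heat Flow}
Let $h(t)=h_p(\X+\sqrt t\,\Z)$, where $h_p$ is $\frac1{1-p}$ times the logarithm of the integral of the $p$-th power of the density. By~\eqref{eq:Psi}, $h(t)=I_\alpha(\X;\frac1{\alpha t})+h_p(\sqrt t\,\Z)$. Therefore, with $\snr=1/(\alpha t)$,
\begin{equation}
t\,h'(t)=\frac n2(1-u),\qquad t^2h''(t)=\frac n2\big(\snr\,u'-(1-u)\big).
\label{eq:heat}
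\end{equation}
\begin{corollary}
\label{cor:heat}
For $1<p\le2$ and every $\X\in\R^n$,
\begin{equation}
h''(t)\le-\frac2n\big(1-(p-1)\eta(u)\big)\,h'(t)^2,\qquad u=1-\frac{2t\,h'(t)}{n}.
\label{eq:heatsharp}
\end{equation}
For any $p>1$, if $h''\le-\frac\beta n(h')^2$ holds for all $n$, $\X$, and $t$, then $\beta\le2(2-p)$. In particular, for every $p>2$, R\'enyi entropy fails to be concave along the heat flow in some dimension.
\end{corollary}
\begin{IEEEproof}
The definition of $\eta$ gives
\begin{equation}
\eta(u)=2u-1+(1-u)^2\big(1-(p-1)\eta(u)\big).
\label{eq:etaid}
\end{equation}
Together with~\eqref{eq:heat} and Theorem~\ref{thm:cross}, this proves~\eqref{eq:heatsharp}. By~\eqref{eq:heat}, the inequality $h''\le-\frac\beta n(h')^2$ is the hypothesis of part~2 of that theorem with $\tilde\eta(u)=2u-1+\frac\beta2(1-u)^2$. Hence $\beta\le2(1-(p-1)\eta(u))$ for all $u\in(0,1)$. Now let $u\to1$.
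\end{IEEEproof}
Since $\eta(u)<1$, the bound~\eqref{eq:heatsharp} is strictly stronger than the Euclidean inequality $h''\le-\frac{2(2-p)}n(h')^2$ of~\cite{WY26}.

\section{The $\alpha$-I-MMSE Relationship at Zero SNR}
\label{sec:zero}
Let $\sigma^2=\E[|\X-\E[\X]|^2]$, with $\sigma^2=\infty$ if $\E[|\X|^2]=\infty$. At zero SNR, the identity~\eqref{eq:source} takes the form
\begin{equation}
\lim_{\snr\to0}\frac{I_\alpha(\X;\snr)}{\snr}=\frac\alpha2\,\sigma^2.
\label{eq:zero}
\end{equation}
For scalar inputs, \cite[Proposition~5]{MDC} proves~\eqref{eq:zero} if $\alpha<1$ and $\sigma^2<\infty$, or if $\alpha>1$ and $\E[|\X|^{4\alpha}]<\infty$. We now find all inputs for which it holds.
\begin{theorem}
\label{thm:zero}
Let $\X\in\R^n$.
\begin{enumerate}
\item If $\alpha<1$ or $\sigma^2=\infty$, then~\eqref{eq:zero} holds.
\item If $\alpha>1$ and $\sigma^2<\infty$, then~\eqref{eq:zero} holds if and only if
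\begin{equation}
\lim_{r\to\infty}r^2\sum_{j\in\mathbb Z^n}\bbP\big(\lfloor\X/r\rfloor=j,\ |\X|>r\sqrt{\log r}\big)^{1/\alpha}=0.
\label{eq:tail}
\end{equation}
\item Let $\alpha>1$. Condition~\eqref{eq:tail} holds if $\E[|\X|^k]<\infty$ for some $k\ge2\alpha$ with $k>n(\alpha-1)$. Conversely, it implies $\E[|\X|^k]<\infty$ for all $k<2\alpha$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:zero}.
\end{IEEEproof}
For $\alpha>1$ and $n\le2$, a finite moment of order $2\alpha$ is therefore enough for~\eqref{eq:zero}, and no moment of lower order is.

\section{Conclusions and Future Directions}
\label{sec:concl}
We extended the $\alpha$-I-MMSE relationship to derivatives of all orders and determined when it holds at zero SNR. The second derivative exhibits two thresholds. Concavity in the SNR holds for all inputs up to $\alpha=1$, and spherical inputs are extremal at every SNR down to $\alpha=1/2$.

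Two questions remain open. First, for $\alpha<1/2$, Theorem~\ref{thm:cross} gives the best dimension-free bound only when $2(1-\alpha)u^2\le1$, and we do not know the best bound for larger $u$. Second, for $\alpha>1$, Theorem~\ref{thm:zero} concerns the derivative at zero. It does not characterize the inputs for which $\mmse_\alpha$ is continuous there.

\appendices
\section{Proof of Theorem~\ref{thm:all}}
\label{app:all}
Keep $\alpha$, and hence $G$, fixed. For $\theta>0$, define
\[
F_\theta=(2\pi)^{-n/2}\sqrt{\det S}\;G^\theta,\qquad
\cL_A^\theta=\partial_A+\frac1{2\alpha\theta}\tr\big(S^{-1}AS^{-1}\nabla_y^2\big).
\]
We first prove the pointwise identity
\begin{equation}
\cL^\theta_{A_1}\cdots\cL^\theta_{A_k}F_\theta=\Big(-\frac{\alpha}{2\theta}\Big)^kF_\theta\,M_\theta(\pi_{y,S};A_1,\dots,A_k).
\label{eq:pointwise}
\end{equation}
Let $\theta=N$ be a positive integer, and let $\bar x$ be the mean of $x_1,\dots,x_N$. Since $\sum_a|y-x_a|_S^2=N|y-\bar x|_S^2+T_S/N$,
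\begin{equation}
F_N(y,S)=(\alpha N)^{-n/2}\int g(y-\bar x,S)\,\rme^{-\frac{\alpha}{2N}T_S}\,\rmd P_\X^{\otimes N},
\label{eq:FN}
\end{equation}
where $g(\cdot,S)$ is the centered Gaussian density with covariance $K=(\alpha NS)^{-1}$. The heat equation gives $\partial_Ag=\frac12\tr((\partial_AK)\nabla_y^2g)$, and $\partial_AK=-(\alpha N)^{-1}S^{-1}AS^{-1}$. Thus $\cL_A^Ng=0$.

It follows that $\cL^N_A$ multiplies the integrand in~\eqref{eq:FN} by $-\frac\alpha{2N}T_A$, which does not depend on $(y,S)$. Differentiation under the integral is valid because each derivative of the integrand is a polynomial in the vectors $x_a-y$ times a Gaussian function of them. After division by $F_N$, the integrand times $\rmd P_\X^{\otimes N}$ becomes $\rmd\pi_{y,S}^{\otimes N}$. Hence~\eqref{eq:interp} proves~\eqref{eq:pointwise} for $\theta=N$.

Now fix $(y,S)$ and divide~\eqref{eq:pointwise} by $F_\theta$. By the chain rule, both sides are polynomials in $\theta$ and $1/\theta$. They agree at all positive integers, so they agree for all $\theta>0$.

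Take $\theta=p$, so that $F_\theta=F$. By Lemma~\ref{lem:reg}, $\cL_A^p$ preserves $F\cH$, and
\[
\partial_A\int Fh\,\rmd y=\int\cL_A^p(Fh)\,\rmd y,\qquad h\in\cH.
\]
Applying this $k$ times and using~\eqref{eq:pointwise} proves~\eqref{eq:all}. The expectation is finite because $M_p(\pi_{y,S};A_1,\dots,A_k)$ belongs to $\cH$.

It remains to evaluate the first two orders. Let $\pi$ have mean $m$ and covariance $V$, and put $\xi_a=x_a-m$. Then
\[
T_A=(N-1)\sum_a|\xi_a|_A^2-2\sum_{a<b}\xi_a^TA\xi_b,
\]
and the summands are uncorrelated under $\pi^{\otimes N}$. Computing the mean and the variance, and using~\eqref{eq:interp}, we get
\begin{align*}
M_\theta(\pi;A)&=\theta(\theta-1)\tr(AV),\\
M_\theta(\pi;A,A)&=M_\theta(\pi;A)^2+\theta(\theta-1)^2\Var_\pi(|\xi_1|_A^2)+2\theta(\theta-1)\tr(AVAV).
\end{align*}
Substitution into $(1-p)\partial_AI_\alpha=\partial_A\Psi/\Psi$ and $(1-p)\partial_A^2I_\alpha=\partial_A^2\Psi/\Psi-(\partial_A\Psi/\Psi)^2$ gives~\eqref{eq:grad} and~\eqref{eq:hess}.

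\section{Proof of Lemma~\ref{lem:shell}}
\label{app:shell}
Put $\gamma=P\,\snr$, $u=U(\gamma)$, and $\lambda=1-(1-\alpha)u$, so that $\gamma=u\lambda/(\alpha(1-u))$. Rescale the channel to unit noise. The input then satisfies $|x|^2=n\gamma+o(n)$ uniformly on its support.

For the upper bound, take $Q=\cN(0,\theta I_n)$ with $\theta=1/(1-u)$ in~\eqref{eq:def}. A Gaussian integral gives
\[
D_\alpha\big(\cN(x,I_n)\|Q\big)=\frac{\alpha|x|^2}{2(1-\alpha+\alpha\theta)}+\frac{n}{2(1-\alpha)}\log\frac{1-\alpha+\alpha\theta}{\theta^\alpha}.
\]
Since $1-\alpha+\alpha\theta=\lambda/(1-u)$, this equals $nC_\alpha(\gamma)+o(n)$ on the support. Hence $I_\alpha\le nC_\alpha(\gamma)+o(n)$.

For the lower bound, note that the conditioning event has probability tending to one. The density of the input is therefore at most $\exp\big(\frac n2(\lambda-1-\log\lambda)+o(n)\big)$ times the density of $\cN(0,\frac\gamma\lambda I_n)$. By a Gaussian integral in~\eqref{eq:Psi}, the latter input has $\alpha$-mutual information $\frac n2\log(1+\alpha\gamma/\lambda)=-\frac n2\log(1-u)$. The functional $\Psi$ is monotone and homogeneous of degree $p$ in the input measure. Since $p>1$,
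\[
I_\alpha\ge-\frac n2\log(1-u)-\frac{n(\lambda-1-\log\lambda)}{2(1-\alpha)}-o(n)=nC_\alpha(\gamma)-o(n).
\]

Finally, $I_\alpha(\X_n;\snr)/n$ is concave in $\snr$ by Theorem~\ref{thm:concave}, and its limit is smooth. The derivatives therefore converge, locally uniformly. The second limit follows from~\eqref{eq:u} and~\eqref{eq:ode}.

\section{Proof of Theorem~\ref{thm:cross}}
\label{app:cross}
\subsection{The Inequality}
Rescaling $\X$ leaves $u$ and $\snr\,u'$ unchanged at corresponding SNRs, so we may assume that $\alpha\,\snr=1$. The posterior $\pi_y$ is then proportional to $\rme^{-|y-x|^2/2}P_\X(\rmd x)$. Let $m(y)$ and $V(y)$ be its mean and covariance, and define
\[
d=m-y,\quad v=\tr V,\quad \mu=\int(x-m)|x-m|^2\,\pi_y(\rmd x),\quad W=\Var_{\pi_y}(|x-m|^2).
\]
All entries of $d,V,\mu,W$ belong to $\cH$. The rule $\nabla_y\int f\,\rmd\pi_y=\int(x-m)f(x)\,\pi_y(\rmd x)$ gives
\[
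\nabla\log G=d,\qquad \nabla d=V-I_n,\qquad \nabla v=\dv V=\mu,\qquad \dv\mu=W-2\tr V^2.
\]
Write $\langle\cdot\rangle$ for the average over $y$ under the law of $\Y_\alpha$, so that $\langle v\rangle=nu$. For a vector field $g$ with entries in $\cH$, Lemma~\ref{lem:reg} gives
\begin{equation}
\langle\dv g\rangle=-p\,\langle d\cdot g\rangle.
\label{eq:ibp}
\end{equation}
Define
\[
a=\langle\tr(V-V^2)\rangle,\quad b=\langle\tr V^2\rangle,\quad c=\langle\tr((I_n-V)^2)\rangle,\quad
\kappa=-\langle d\cdot\mu\rangle,\quad \Sigma=\langle v^2\rangle-\langle v\rangle^2.
\]
Taking $g=d$, $g=\mu$, and $g=Vd$ in~\eqref{eq:ibp}, we obtain
\begin{align}
p\langle|d|^2\rangle&=n(1-u)=a+c,\label{eq:brown}\\
\langle W\rangle&=2b+p\kappa,\label{eq:W}\\
p\langle d^TVd\rangle&=\kappa+a.\label{eq:dVd}
\end{align}
Equation~\eqref{eq:brown} is the vector form of the Brown identity in~\cite[Theorem~3]{MDC}. It shows that $u<1$, because $G$ is not constant.

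Next, let $\omega=v-n+p|d|^2$. Taking $g=hd$ in~\eqref{eq:ibp} gives $\langle h\omega\rangle=-\langle d\cdot\nabla h\rangle$. For $h=1$ and $h=v$, this yields $\langle\omega\rangle=0$ and $\langle v\omega\rangle=\kappa$. For $h=p|d|^2$, it yields, by~\eqref{eq:brown} and~\eqref{eq:dVd},
\[
\langle p|d|^2\omega\rangle=-2p\langle d^T(V-I_n)d\rangle=2c-2\kappa.
\]
Hence $\langle\omega^2\rangle=2c-\kappa$. Finally, \eqref{eq:hess} with $A=I_n$ and~\eqref{eq:W} give
\begin{equation}
n(u-\snr\,u')=-\frac1\alpha\frac{\rmd\,\mmse_\alpha}{\rmd\,\snr}=b+\frac{p-1}{2}(\Sigma+\kappa).
\label{eq:target}
\end{equation}

We bound $\Sigma+\kappa$ using one variance over the input and one over the output. Let $\lambda_1+\lambda_2+\lambda_3=1$. By~\eqref{eq:W} and~\eqref{eq:dVd},
\begin{align*}
0&\le\frac1p\Big\langle\Var_{\pi_y}\big(\lambda_1|x-m|^2-p\lambda_2\,d\cdot(x-m)\big)\Big\rangle
=2\alpha\lambda_1^2b+\lambda_2^2a+(\lambda_1+\lambda_2)^2\kappa,\\
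0&\le\big\langle(v-\langle v\rangle+\lambda_3\omega)^2\big\rangle=\Sigma+2\lambda_3^2c+(2\lambda_3-\lambda_3^2)\kappa.
\end{align*}
The two coefficients of $\kappa$ sum to one. Adding the inequalities therefore gives
\begin{equation}
\Sigma+\kappa\ge-\big(2\alpha\lambda_1^2b+\lambda_2^2a+2\lambda_3^2c\big).
\label{eq:sos}
\end{equation}
Put $w=1-u$ and $\delta=\langle\tr((V-uI_n)^2)\rangle\ge0$. Then
\[
b=nu^2+\delta,\qquad a=nuw-\delta,\qquad c=nw^2+\delta.
\]
Let $D=pw^2+2uw+u^2=1+(p-1)w^2$, and choose $(\lambda_1,\lambda_2,\lambda_3)=(pw^2,2uw,u^2)/D$. The right side of~\eqref{eq:sos} becomes
\[
-\frac{2nu^2w^2}{D}-\frac{2(pw^4-2u^2w^2+u^4)}{D^2}\,\delta.
\]
Since $w^2-u^2=1-2u$,
\[
D^2-(p-1)(pw^4-2u^2w^2+u^4)=1+(p-1)\big(2w^2-(1-2u)^2\big)=p-2(p-1)u^2.
\]
Substituting into~\eqref{eq:target}, we arrive at
\begin{equation}
n(u-\snr\,u')\ge n\,\eta(u)+\frac{p\,\big(1-2(1-\alpha)u^2\big)}{D^2}\,\delta.
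\end{equation}
The last term is nonnegative when $2(1-\alpha)u^2\le1$, which proves~\eqref{eq:sharp}. For $\alpha\ge1/2$ this condition always holds. By~\eqref{eq:ode}, the inequality $\snr\,u'\le u-\eta(u)$ is equivalent to $(\Gamma(u)/\snr)'\le0$. This proves part~1.

\subsection{Optimality}
For part~2, apply the assumed inequality to the inputs of Lemma~\ref{lem:shell} with $P=1$. Integrate over $[s_1,s_2]\subset(0,\infty)$ and let $n\to\infty$. This gives
\[
U(s_2)-U(s_1)\le\int_{s_1}^{s_2}\big(U(s)-\tilde\eta(U(s))\big)\frac{\rmd s}{s}.
\]
By~\eqref{eq:ode}, equality holds when $\tilde\eta$ is replaced by $\eta$. Since the interval is arbitrary and $U$ maps $(0,\infty)$ onto $(0,1)$, we conclude that $\tilde\eta\le\eta$.

For part~3, the identity~\eqref{eq:etaid} gives $\eta''(1)=2(2-p)<0$. There are thus $u_1,u_2\in(0,1)$, with mean $\bar u$, such that $\eta(u_1)+\eta(u_2)<2\eta(\bar u)$. Form an input in $\R^{2n}$ from two independent inputs of Lemma~\ref{lem:shell}, with powers $P_i=\Gamma(u_i)$. By~\eqref{eq:Psi}, $I_\alpha$ is additive over independent blocks. The normalized MMSE therefore converges to $\bar U(s)=\frac12(U(P_1s)+U(P_2s))$. We have $\bar U(1)=\bar u$ and
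\[
\bar U'(1)=\bar u-\tfrac12\big(\eta(u_1)+\eta(u_2)\big)>\bar u-\eta(\bar u).
\]
Hence $\Gamma(\bar U(s))/s$ is strictly increasing near $s=1$. For large $n$, the function $\Gamma(u(\snr))/\snr$ of this input is then not nonincreasing, so~\eqref{eq:sharp} fails at some SNR.

\section{Proof of Theorem~\ref{thm:zero}}
\label{app:zero}
Write $s=\snr=r^{-2}$ and $\beta=\alpha(\alpha-1)/2$. For a finite measure $\nu$ and a Borel set $\cB$, define
\[
N_\cB(\nu)=\int_\cB\Big(\int\phi^\alpha(z-x/r)\,\nu(\rmd x)\Big)^p\rmd z,\qquad N=N_{\R^n}.
\]
Then $N(P_\X)^\alpha=\exp((\alpha-1)I_\alpha(\X;s))$. For finite $\sigma^2$, the limit~\eqref{eq:zero} is thus equivalent to $N(P_\X)=1+p\beta\sigma^2s+o(s)$.

Let $\tau_c(r)$ be the sum in~\eqref{eq:tail} with threshold $c\,r\sqrt{\log r}$. For $\alpha>1$, the property $\tau_c(r)=o(r^{-2})$ does not depend on $c>0$. Indeed, with $r'=c'r/(2c)$ and $r$ large, we have $cr'\sqrt{\log r'}\le c'r\sqrt{\log r}$, and~\eqref{eq:regrid} gives $\tau_{c'}(r)\le C\tau_c(r')$.

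\subsection{A General Lower Bound}
Let $\nu_M$ be the law of $\X$ conditioned on $|\X|\le M$. Let $\sigma_M^2$ be its total variance, and let $q_M=\bbP(|\X|\le M)$. Then $q_M\sigma_M^2\to\sigma^2$ as $M\to\infty$, also when $\sigma^2=\infty$. By Lemma~\ref{lem:bounded},
\begin{equation}
N(\nu_M)^\alpha=1+\beta\sigma_M^2s+o(s).
\label{eq:bulk}
\end{equation}
For $\alpha>1$, the reverse Minkowski inequality in $L^p(\cB)$ gives
\begin{equation}
N_\cB(P_\X)^\alpha\ge q_MN_\cB(\nu_M)^\alpha+\int_{|x|>M}\bbP(x/r+\Z\in\cB)^\alpha\,P_\X(\rmd x).
\label{eq:mink}
\end{equation}
For $\alpha<1$, Minkowski's inequality gives the opposite bound. Take $\cB=\R^n$, use~\eqref{eq:bulk}, and let $M\to\infty$. In both cases,
\[
\liminf_{s\to0}I_\alpha(\X;s)/s\ge\alpha\sigma^2/2.
\]
This settles the case $\sigma^2=\infty$. From now on $\sigma^2<\infty$, and $m=\E[\X]$.

\subsection{Upper Bounds}
For $\alpha>1$, Jensen's inequality with respect to the density $\phi(z-m/r)$, followed by a Gaussian integral, gives
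\begin{equation}
N(\nu)\le\Big(\int\rme^{\beta s|x-m|^2}\nu(\rmd x)\Big)^p.
\label{eq:jensen}
\end{equation}
For $\alpha<1$ the inequality is reversed. A second use of Jensen's inequality then gives $N(P_\X)\ge\rme^{p\beta s\sigma^2}$, that is, $I_\alpha(\X;s)\le\alpha\sigma^2s/2$. This proves part~1.

Now let $\alpha>1$ and assume~\eqref{eq:tail}. By subadditivity, $\bbP(|\X|>r\sqrt{\log r})\le\tau_1(r)^\alpha=o(r^{-2\alpha})$. Hence all moments of order less than $2\alpha$ are finite, which is the converse in part~3. Fix $0<\epsilon<\min\{1,\alpha-1\}$ and $c>0$ with $\beta c^2<\epsilon$. Write $P_\X=\nu_1+\nu_2$, where $\nu_1$ is the restriction to $|x|\le c\,r\sqrt{\log r}$. By subadditivity and Lemma~\ref{lem:grid},
\[
N(P_\X)\le N(\nu_1)+N(\nu_2)\le N(\nu_1)+C\tau_c(r)=N(\nu_1)+o(s).
\]
For large $r$, we have $\rme^{\beta s|x-m|^2}\le r^{2\beta c^2}=s^{-\beta c^2}$ on the support of $\nu_1$. Since $\rme^t\le1+t+t^{1+\epsilon}\rme^t$ for $t\ge0$,
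\[
\int\rme^{\beta s|x-m|^2}\nu_1(\rmd x)\le1+\beta\sigma^2s+C\,\E\big[|\X-m|^{2+2\epsilon}\big]s^{1+\epsilon-\beta c^2}=1+\beta\sigma^2s+o(s).
\]
With~\eqref{eq:jensen} and the lower bound, this proves~\eqref{eq:zero}.

\subsection{Necessity}
Let $\alpha>1$ and assume~\eqref{eq:zero}. Take $\cB=\{|z|\le\ell\}$ with $\ell=8\sqrt{\log r}$. The integrand defining $N(\nu_M)$ is at most $C_M\rme^{-|z|^2/4}$, so $N_\cB(\nu_M)=N(\nu_M)-o(s)$. Moreover,
\[
\bbP(\X/r+\Z\notin\cB)\le\bbP(|\Z|>\ell/2)+\frac{4s\,\E[|\X|^2]}{\ell^2}=o(s).
\]
Since $t^\alpha\ge1-\alpha(1-t)$ on $[0,1]$, the integral in~\eqref{eq:mink} is at least $1-q_M-o(s)$. Using~\eqref{eq:bulk} and letting $M\to\infty$, we obtain $N_\cB(P_\X)\ge1+p\beta\sigma^2s-o(s)$. Subtracting this from the assumed expansion gives $N_{\R^n\setminus\cB}(P_\X)=o(s)$.

For large $r$, every cube $\cQ_j$ that meets $\{|z|>9\sqrt{\log r}\}$ lies outside $\cB$. The lower bound in Lemma~\ref{lem:grid}, applied to the law of $\X/r$, gives $\tau_9(r)\le CN_{\R^n\setminus\cB}(P_\X)=o(r^{-2})$. This proves~\eqref{eq:tail} and completes part~2.

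\subsection{The Moment Condition}
Let $q_j$ be the probabilities in~\eqref{eq:tail}. For large $r$, the corresponding events force $j\ne0$ and $|j|\le2|\X|/r$. Thus
\[
\sum_jq_j|j|^k\le(2/r)^k\,\E\big[|\X|^k\mathbf 1_{\{|\X|>r\}}\big]=o(r^{-k}).
\]
By H\"older's inequality,
\[
\sum_jq_j^p\le\Big(\sum_jq_j|j|^k\Big)^p\Big(\sum_{j\ne0}|j|^{-k/(\alpha-1)}\Big)^{1-p}.
\]
The last sum is finite because $k>n(\alpha-1)$. The bound is therefore $o(r^{-k/\alpha})$, which is $o(r^{-2})$ because $k\ge2\alpha$. This proves part~3.

\end{document}
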